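\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{quest}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mm}{\bar{M}_2}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\Lb}{\bar{\Lambda}}
\newcommand{\Ab}{\bar{A}}
\DeclareMathOperator{\chow}{CH}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Hom}{Hom}

\title[The Integral Chow Ring of $\mm$ via Quadratic Differentials]
{\boldmath The Integral Chow Ring of $\mm$ via Quadratic Differentials}
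\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Larson's presentation of the integral Chow ring
of $\mm$, by passing to the bundle of quadratic differentials.
The presentation was stated in all characteristics other than $2$ and $3$.
We show that it needs exactly one more relation in characteristic~$5$,
and prove it as stated in the remaining cases.
\end{abstract}

\maketitle

\section{Introduction}

The integral Chow ring of a moduli stack of curves is most easily found
when the curves can all be written down by equations of a single shape.
One then starts from the space of all such equations, and excises those
that define bad curves. For the stack $\mm$ of stable curves of genus~$2$,
this raises the following:

\begin{quest}
Can $\chow^*(\mm)$ be computed by excision from one space of equations?
\end{quest}

The ring $\chow^*(\mm) \otimes \mathbb{Q}$ goes back to Mumford \cite{enum},
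and Vistoli \cite{vistoli} obtained $\chow^*(M_2)$ by excision from the
space of binary sextics. But binary sextics miss the divisor $\Delta_1$ of
curves with a separating node. Larson \cite{larson} determined
$\chow^*(\mm)$ by treating $\Delta_1$ and its complement separately, and
joining the answers by means of higher Chow groups,
Grothendieck--Riemann--Roch, and a test family of bielliptic curves.
Di~Lorenzo and Vistoli \cite{dlv} gave a second proof, which constructs a
stack of polarized twisted conics, finds its Chow ring by patching, and
evaluates the relations using an integral Grothendieck--Riemann--Roch theorem.

Here we answer the question affirmatively, and so obtain a proof that needs
none of these tools. Let $\lambda_1$ and $\lambda_2$ be the Chern classes of
the Hodge bundle, let $\delta_1 = [\Delta_1]$, and let $\delta_0$ be the
class of the divisor $\Delta_0$ of curves with a nonseparating node.

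\begin{thm} \label{thm:main}
Let $k$ be any field with $\chr k \neq 2, 3$, and put
\[\Lb = \zz[\lambda_1, \lambda_2, \delta_1]/
(24 \lambda_1^2 - 48 \lambda_2,\ 20 \lambda_1 \lambda_2 - 4 \delta_1 \lambda_2,\
\delta_1^3 + \delta_1^2 \lambda_1,\ 2\delta_1^2 + 2\delta_1 \lambda_1).\]
Then, over $k$,
\[\chow^*(\mm) = \begin{cases}
\Lb & \text{if $\chr k \neq 5$;} \\
\Lb / (48 \lambda_2^2) & \text{if $\chr k = 5$.}
\end{cases}\]
In both cases $\delta_0 = 10 \lambda_1 - 2 \delta_1$.
\end{thm}

In \cite{larson} and \cite{dlv}, the answer is asserted to be $\Lb$ in
characteristic $5$ as well. That case of the assertion is false, since
$48\lambda_2^2$ has order exactly $5$ in $\Lb$;
see Section~\ref{sec:five}.

The idea is to equip a curve $C$ with a quadratic differential
$y \in H^0(\omega_C^2)$ that does not vanish at the separating node, if there
is one. This does not change the Chow ring, because the fiber of
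$\omega_C^2$ at a node is canonically trivial. But once $y$ is chosen, the
canonical ring gives equations
\[ay + q(x_1, x_2) = 0 \qquad \text{and} \qquad z^2 = F(x_1, x_2, y)\]
for $C$ in $\pp(1,1,2,3)$, in which $\Delta_1$ is simply the locus $a = 0$.
The first equation defines a conic. Excising the nonreduced conics gives the
last two relations of $\Lb$, and excising the forms $F$ with a triple root on
the conic gives the first two.

\medskip

The paper is organized as follows. After setting up notation in
Section~\ref{sec:notation}, we describe the stack of pairs $(C, y)$ in
Section~\ref{sec:pres}. In Section~\ref{sec:rel} we derive the four relations
and the formula for $\delta_0$. In Section~\ref{sec:complete} we show that
there are no other relations unless $\chr k = 5$, and in
Section~\ref{sec:five} we deal with that case.

\subsection{Assumptions on characteristic}
Everything below takes place over a fixed field $k$ in which $6$ is invertible.

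\subsection{Remark on earlier work}
The equations above are classical in the theory of genus~$2$ fibrations, as
developed by Horikawa, Xiao, Mendes Lopes, and Reid \cite{reid}; see in
particular the structure theorem of Catanese and Pignatelli \cite{cp}.
We prove the version that we need. The closest earlier computation is
\cite{dlv}, which also excises three loci from a vector bundle over a stack
of conics: branch divisors through the node, with a triple point, and with two
triple points. Parameterizing forms with a multiple root by marking the root
is the method of \cite{vistoli}, and the loci of squares and of cubes are
parameterized as in \cite[Sections~5 and~9]{larson}. What we add is the passage to
pairs $(C, y)$, the direct evaluation of the relations that it permits, and
the correction in characteristic~$5$. No result of these papers is used in
the proof.

\section{Notation \label{sec:notation}}

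We use the Chow groups of quotient stacks defined in \cite{EdGr}. Besides the
usual formalism of Chern classes and proper pushforward
\cite[Chapters 1--3]{fulton}, we need only excision, homotopy invariance, and
the projective bundle formula. Recall that the class of a subbundle, in the
total space of a vector bundle, is the top Chern class of the quotient.

In any given range of degrees, the Chow groups of a quotient stack $[T/H]$
are those of $(T \times O)/H$, where $O$ is a suitable open subset of a
representation of $H$. By a \emph{subvariety} of the stack we mean a
subvariety of such a model. If $f$ is proper and representable, and its fiber
over the generic point of a subvariety $W$ has a closed point of degree $d$,
then $d \cdot [W]$ is in the image of $f_*$: push forward the closure of that point.

\begin{defi}
Let $H = \gl_2 \times \gm$. Let $E$ and $N$ be the universal bundles of ranks
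$2$ and $1$ on $BH$, and let $M = N \otimes \det E$. Put
\[\lambda_i = c_i(E), \qquad \delta = c_1(N), \qquad
\gamma = c_1(M) = \delta + \lambda_1,\]
so that $\chow^*(BH)$ is the polynomial ring
$\Lambda = \zz[\lambda_1, \lambda_2, \delta]$. We write $x_1, x_2$ for a local
basis of $E$, and $\alpha_1, \alpha_2$ for its Chern roots. Finally, put
\[J = (2\delta\gamma,\ \delta^2\gamma), \qquad
r_2 = 24\lambda_1^2 - 48\lambda_2, \qquad
r_3 = 20\lambda_1\lambda_2 - 4\delta\lambda_2.\]
Identifying $\delta$ with $\delta_1$, we have $\Lb = \Lambda/(J + (r_2, r_3))$.
\end{defi}

\begin{defi}
Let $\pp = \proj \sym E$, a $\pp^1$-bundle over $BH$. Its hyperplane class
$h = c_1(\oo(1))$ satisfies $h^2 = \lambda_1 h - \lambda_2$.
We write $\rho$ for $\pp \to BH$, or any base change of it.
\end{defi}

If $u$ and $v$ are classes on the base, then
\begin{equation} \label{uv}
\rho_*(uh + v) = u \qquad \text{and} \qquad
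\rho_*\big(h \cdot (uh + v)\big) = \lambda_1 u + v,
\end{equation}
so these two pushforwards generate the ideal $(u, v)$.

\section{A presentation of the stack of pairs \label{sec:pres}}

In this section we construct an explicit stack $U$ with the same Chow ring as $\mm$.

\subsection{The equations}
Let $A = (\sym E)[y]$ be the graded algebra on $BH$ with $E$ in degree $1$ and
$y$ in degree $2$. Then $\proj A$ is a family of quadric cones, with vertex
$x_1 = x_2 = 0$. We write points of the vector bundle $N \otimes A_2$ as
$Q = ay + q$, where $a \in N$ and $q \in N \otimes \sym^2 E$.

\begin{defi}
Let $Y \subset N \otimes A_2$ be the complement of the locus $a = \disc q = 0$.
Over $Y$, put $\Ab = A/(Q)$ and $\Gamma = \proj \Ab$.
\end{defi}

Since $Q$ is nowhere zero on $Y$, we have exact sequences of vector bundles
\begin{equation} \label{res}
0 \to N^{-1} \otimes A_{n-2} \to A_n \to \Ab_n \to 0.
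\end{equation}
The fibers of $\Gamma$ are plane sections of the cone, and $\Ab_2$ is the
bundle of linear forms on the plane. Where $a \neq 0$, we have $\Ab = \sym E$
and $\Gamma = \pp$. Where $a = 0$, the geometric fibers of $\Gamma$ are pairs
of distinct lines through the vertex.

\begin{defi}
Let $V = M^{-2} \otimes \Ab_6$, a bundle of rank $7$ on $Y$, whose points we
write as $(Q, F)$. Let $X \subset V$ be the complement of the locus where
$a = 0$ and $F$ vanishes at the vertex. Let $U \subset X$ be the open substack
where $F$ does not vanish to order $\geq 3$ at any geometric point of $\Gamma$.
\end{defi}

\subsection{The canonical ring}
Let $C$ be a stable curve of genus $2$. Call $y \in H^0(\omega_C^2)$
\emph{admissible} if it does not vanish at a separating node.

\begin{lm} \label{lm:can}
Let $C$ be a stable curve of genus $2$ over an algebraically closed field
$K \supset k$. Let $R = \bigoplus_{n \geq 0} H^0(\omega_C^n)$, let $x_1, x_2$
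be a basis of $R_1$, and let $y \in R_2$ be admissible. Then the kernel of
$K[x_1, x_2, y] \to R$ is generated by one element $Q = ay + q$ of degree $2$,
with $a \neq 0$ or $\disc q \neq 0$. Moreover, $R$ is free over
$K[x_1, x_2, y]/(Q)$ with basis $1, z$, for some $z \in R_3$.
At a separating node, $x_1$ and $x_2$ vanish and $z$ does not.
\end{lm}
\begin{proof}
Suppose first that $C$ has no separating node. By duality, a basepoint $p$ of
$\omega_C$ would satisfy $\dim \Hom(\mathcal{I}_p, \oo_C) = 2$. For a node $p$,
this says that the normalization at $p$ is disconnected. For a smooth point
$p$, it gives a map to $\pp^1$ that is an isomorphism on the component through
$p$ and constant on the others, so this component is attached by separating
nodes. Hence there are no basepoints, and the ample bundle $\omega_C$ defines a
finite flat map $\phi \colon C \to \pp^1$ of degree $2$. The trace splits
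$\phi_* \oo_C$, and $\chi(\oo_C) = -1$, so $\phi_* \oo_C = \oo \oplus \oo(-3)$.
Thus $R$ is free over $K[x_1, x_2]$ on generators of degrees $0$ and $3$.
In particular $y$ is a quadratic form in the $x_i$, which gives $Q$, with $a \neq 0$.

Otherwise $C = C_1 \cup_p C_2$, where $C_i$ is integral of arithmetic genus $1$
and $\omega_C|_{C_i} \simeq \oo_{C_i}(p)$. Sections of $\omega_C^n$ are pairs of
sections on the $C_i$ that agree at $p$. After a change of basis, $x_i$ is
supported on $C_i$, where it has a simple zero at $p$. Choose $z \in R_3$ with
$z(p) \neq 0$. As in the construction of the Weierstrass form, the monomials
$x_i^m y^l z^e$ with $e \in \{0, 1\}$ are a basis of
$\bigoplus_n H^0(\omega_C^n|_{C_i})$. In each degree at most one of them has
$m = 0$, and those with $m > 0$ are the ones that vanish at $p$. So the
monomials $y^l z^e$, $x_1^m y^l z^e$, and $x_2^m y^l z^e$, with $m > 0$ and
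$e \in \{0, 1\}$, are a basis of $R$. This proves the lemma with $Q = x_1 x_2$.
\end{proof}

\begin{lm} \label{lm:pres}
The stack $U$ is isomorphic to the stack of pairs $(C, y)$, with $C$ stable of
genus $2$ and $y$ admissible. Under this isomorphism $E$ is the Hodge bundle.
The curve has a separating node if and only if $a = 0$, and its nonseparating
nodes correspond to the double roots of $F$.
\end{lm}
\begin{proof}
By a \emph{datum} over a scheme $S$ we mean a tuple $(E, N, M, Q, F)$
satisfying the conditions that define $U$, except that $M$ is now an arbitrary
line bundle. An $S$-point of $U$ is then a datum together with an isomorphism
$M \simeq N \otimes \det E$.

Given a datum, form the graded algebra $R = \Ab \oplus (\Ab \otimes M)$, with
$M$ in degree $3$ and multiplication given by $F \colon M^2 \to \Ab_6$. Locally,
\[R = \oo_S[x_1, x_2, y, z]/(Q,\ z^2 - F).\]
Thus $\pi \colon C = \proj R \to S$ is a flat family of complete intersections
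in the bundle $\proj \sym (E \oplus \oo \oplus M)$ with weights $(1,1,2,3)$.
At a point of $C$ with $x_1 = x_2 = 0$, we have $y \neq 0$, hence $a = 0$, and
hence $z \neq 0$. So $C$ avoids the points with nontrivial $\gm$-stabilizer, and
$\oo_C(1)$ is an ample line bundle. The fibers of $R$ are Cohen--Macaulay of
dimension $2$, so $R_n = \pi_* \oo_C(n)$, compatibly with base change; in
particular the fibers of $C$ are connected. The two equations are sections of
$N(2)$ and $M^{-2}(6)$, so adjunction gives a canonical isomorphism
\begin{equation} \label{adj}
\omega_\pi \simeq (\det E \otimes M)(-7) \otimes N(2) \otimes M^{-2}(6)
= \oo_C(1) \otimes \pi^*(N \otimes \det E \otimes M^{-1}).
\end{equation}

Consider a geometric fiber. Away from the vertex, it is the double cover of
$\Gamma$ branched along $F$, so it has a node over each double root and is
smooth elsewhere. If $a = 0$, it has one point over the vertex. On the \'etale
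chart $y = 1$, the equations near this point are $q = 0$ and
$z^2 = \text{unit}$, so it is a node; it is separating because the vertex
separates $\Gamma$. By \eqref{adj}, the dualizing sheaf is ample with two
independent sections, so the fiber is stable of genus $2$. The other nodes are
not common zeros of $x_1$ and $x_2$, so they are nonseparating. Again by
\eqref{adj}, an isomorphism $M \simeq N \otimes \det E$ is the same thing as an
isomorphism $\oo_C(1) \simeq \omega_\pi$. An $S$-point of $U$ therefore gives a
family of pairs $(C, y)$, with Hodge bundle $R_1 = E$.

Conversely, given a family of pairs, let $R = \bigoplus_{n \geq 0} \pi_* \omega_\pi^n$
and $E = R_1$. Each $R_n$ is locally free and commutes with base change, so we
may apply Lemma~\ref{lm:can} to the fibers. It shows that $A_2 \to R_2$ is
surjective, with kernel a line bundle; call this kernel $N^{-1}$, and its
inclusion $Q$. It also shows that $R_3/\Ab_3$ is a line bundle, and that
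$R = \Ab \oplus \Ab z$ for any local lift $z$ of a generator. By completing the
square, each generator has a unique lift with $z^2 \in \Ab$. These lifts span a
line bundle $M \subset R_3$, and squaring defines $F \colon M^2 \to \Ab_6$.
Where $a = 0$, the form $F$ is nonzero at the vertex, since $z$ is nonzero at
the separating node. It has no root of order $\geq 3$, since $C$ is nodal.
So we have a datum, and the identification
$(\proj R, \oo(1)) = (C, \omega_\pi)$ makes it an $S$-point of $U$.

This recipe recovers any datum from its algebra $R$ and the element $y \in R_2$,
while $R$ and $(C, \oo_C(1))$ determine each other. Hence the two constructions
are mutually inverse.
\end{proof}

\begin{cor} \label{cor:same}
The map $U \to \mm$ is smooth, and induces an isomorphism
$\chow^*(\mm) \simeq \chow^*(U)$ taking $\lambda_1, \lambda_2, \delta_1$ to
$\lambda_1, \lambda_2, \delta$.
\end{cor}
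\begin{proof}
By Lemma~\ref{lm:pres}, $U$ is open in the vector bundle
$\mathcal{Q} = \pi_* \omega_\pi^2$ over $\mm$. Over $\Delta_1$, the residues
along the two branches give trivializations of $\omega_\pi$ at the separating
node that differ by a sign. Their common square trivializes $\omega_\pi^2$
there. Evaluation at the node is therefore a map
$\mathcal{Q}|_{\Delta_1} \to \oo_{\Delta_1}$. It is surjective, because
$\oo_{C_i}(2p)$ has no basepoints, and its kernel $Z$ is the complement of $U$.

Under homotopy invariance, the pushforward
$\chow^{*-1}(Z) \to \chow^*(\mathcal{Q}|_{\Delta_1})$ is multiplication by
$c_1(\oo_{\Delta_1}) = 0$. So the pushforward from $Z$ to $\mathcal{Q}$ is zero,
and $\chow^*(U) = \chow^*(\mathcal{Q}) = \chow^*(\mm)$. Finally, the preimage of
$\Delta_1$ is reduced by smoothness, so it is the divisor $a = 0$, whose class
is $\delta$.
\end{proof}

\section{Generators and relations \label{sec:rel}}

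In this section we show that $\chow^*(U)$ is a quotient of $\Lb$, and compute $\delta_0$.

\subsection{Relations from nonreduced conics}

\begin{lm} \label{lm:x}
We have $\chow^*(Y) = \chow^*(V) = \chow^*(X) = \Lambda/J$.
\end{lm}
\begin{proof}
On $\pp$, let $\mathcal{K}$ be the kernel of $E \to \oo(1)$. The total space of
the subbundle $N \otimes \mathcal{K}^2 \subset \rho^*(N \otimes A_2)$ maps
properly onto the locus $a = \disc q = 0$. This map is surjective on points over
every extension field of $k$, since a degenerate binary quadratic form is a
scalar times a square. It is thus surjective on Chow groups. The Chow ring of
its source is generated over $\Lambda$ by $1$ and $h$. The quotient of
$\rho^*(N \otimes A_2)$ by $N \otimes \mathcal{K}^2$ is filtered by $N$, $M$,
and $N(2)$, so the class of the subbundle is
\[\delta \gamma (\delta + 2h) = 2\delta\gamma \cdot h + \delta^2 \gamma.\]
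By \eqref{uv} and excision, $\chow^*(V) = \chow^*(Y) = \Lambda/J$.

The complement of $X$ in $V$ is the kernel of the surjection
$V|_{a = 0} \to M^{-2}$ that takes the coefficient of $y^3$. It is a vector
bundle over an open substack of $N \otimes \sym^2 E$, so its Chow ring is a
quotient of $\Lambda$. Removing it therefore kills only the multiples of its
class $-2\gamma\delta$, which is already in $J$.
\end{proof}

\subsection{Relations from triple roots}
The complement $\Sigma$ of the vertex in $\proj A$ is the total space of
$\oo(2)$ over $\pp$, with tautological section $y$. Let
$\Gamma^\circ \subset Y \times_{BH} \Sigma$ be the complement of the vertex in
$\Gamma$. It is smooth over $Y$, and is cut out by a section of $N(2)$, so
\begin{equation} \label{omega}
c_1(\Omega_{\Gamma^\circ/Y}) = (\lambda_1 - 2h) - 2h + (\delta + 2h) = \gamma - 2h.
\end{equation}

\begin{defi}
For $r = 1, 2, 3$, let $D_r \subset X \times_Y \Gamma^\circ$ be the substack of
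triples $(Q, F, p)$ such that $F$ vanishes to order at least $r$ at $p$.
\end{defi}

By the definition of $X$, each $D_r$ is closed in $X \times_Y \Gamma$, hence
proper over $X$. The image of $D_3$ is $X \smallsetminus U$.

Passing through a point of $\Sigma$ is a nontrivial linear condition on $Q$, so
$\Gamma^\circ$ is open in a vector bundle over $\Sigma$. Vanishing to order
$r \leq 3$ at $p$ imposes $r$ independent linear conditions on $F$, because
$\Ab_6$ restricts to the complete linear system of degree $6$ or $3$ on the
component through $p$. So $D_r$ is open in a vector bundle over $\Gamma^\circ$.
It follows that $D_r$ is smooth and irreducible, that it dominates $\Sigma$,
and that $\chow^*(D_r)$ is generated over $\Lambda$ by $1$ and $h$.

On $D_r$, the $r$th Taylor coefficient of $F$ is a section of
$M^{-2}(6) \otimes \Omega_{\Gamma^\circ/Y}^{\otimes r}$, which cuts out
$D_{r+1}$ for $r = 1, 2$. By \eqref{omega}, we get
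\begin{equation} \label{jets}
[D_2] = 4h - \gamma \qquad \text{and} \qquad
[D_3] = (4h - \gamma) \cdot 2h \qquad \text{in $\chow^*(D_1)$.}
\end{equation}

\begin{lm} \label{lm:2h}
The proper map $g \colon D_1 \to X \times_{BH} \pp$ satisfies
\[g_*(2h) = (8\lambda_1 + 2\delta) h - 12 \lambda_2.\]
\end{lm}
\begin{proof}
The class $2h$ is represented by the divisor $y = 0$ on $D_1$. This divisor maps
isomorphically to the substack of $X \times_{BH} \pp$ defined by
$q(x_1, x_2) = 0$ and then $F(x_1, x_2, 0) = 0$. These are nontrivial linear
conditions on $Q$ and on $F$, with values in $N(2)$ and $M^{-2}(6)$. Since
$2\delta\gamma = 0$, we obtain
\[g_*(2h) = (\delta + 2h)(6h - 2\gamma) = 12h^2 + (6\delta - 4\gamma) h
= (8\lambda_1 + 2\delta) h - 12\lambda_2. \qedhere\]
\end{proof}

\begin{lm} \label{lm:triple}
The image of the pushforward from $D_3$ to $X$ is the ideal $(r_2, r_3)$.
\end{lm}
\begin{proof}
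By \eqref{jets}, Lemma~\ref{lm:2h}, and the projection formula,
\begin{align*}
g_*[D_3] &= (4h - \gamma) \big((8\lambda_1 + 2\delta) h - 12\lambda_2\big) \\
&= \big((3\lambda_1 - \delta)(8\lambda_1 + 2\delta) - 48\lambda_2\big) h
+ (12\gamma - 32\lambda_1 - 8\delta) \lambda_2 \\
&= (r_2 - 2\delta\gamma) h - r_3.
\end{align*}
Now apply \eqref{uv}.
\end{proof}

\subsection{\boldmath The class $\delta_0$}

\begin{lm} \label{lm:delta0}
We have $\delta_0 = 10\lambda_1 - 2\delta_1$ in $\chow^1(\mm)$.
\end{lm}
\begin{proof}
Let $f \colon D_1 \to X$ be the projection, which is generically finite of
degree $6$. The preimage of $\Delta_0$ in $U$ is reduced, and equals
$f(D_2) \cap U$ by Lemma~\ref{lm:pres}. Over a point of $U$ where $F$ has exactly
one double root, the fiber of $D_2$ is one reduced point. So $D_2$ is birational
to its image, and by Corollary~\ref{cor:same} it is enough to compute
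\[f_*[D_2] = 2 f_*(2h) - \gamma f_*(1) = 2(8\lambda_1 + 2\delta) - 6\gamma
= 10\lambda_1 - 2\delta. \qedhere\]
\end{proof}

\section{Completeness of the relations \label{sec:complete}}

By Lemmas~\ref{lm:x} and~\ref{lm:triple}, the cokernel of the pushforward from
$D_3$ to $X$ is $\Lb$. By excision, $\chow^*(U)$ is the quotient of $\Lb$ by the
classes of all subvarieties $W \subset X \smallsetminus U$. Such a class could
be nonzero if no triple root is defined over the function field of $W$.
In this section we examine that possibility.

\subsection{The field of definition of a triple root}

\begin{lm} \label{lm:cases}
Let $W \subset X \smallsetminus U$ be a subvariety, with function field $K$ and
generic point $(Q, F)$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $[W] = 0$ in $\Lb$.
\item[(b)] $2[W] = 0$ in $\Lb$, and over $K$ the form $F$ is a scalar times the
cube of an element of $\Ab_2$.
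\item[(c)] $5[W] = 0$ in $\Lb$, and $\chr k = 5$.
\end{enumerate}
\end{lm}
\begin{proof}
If the fiber of $D_3$ over $(Q, F)$ has a closed point $p$ of degree $d$, then
$d[W] = 0$ in $\Lb$. If $F = 0$, then $a \neq 0$ and this fiber is $\pp^1_K$,
so (a) holds.

Otherwise $F$ cuts out a divisor of degree $6$ on the smooth curve
$\Gamma^\circ_K$. Take any closed point $p$ of the fiber, and let $s$ and $e$ be
its separable and inseparable degrees. Over $\bar{K}$, the divisor $p$ becomes
$s$ points, each of multiplicity $e$. The order $m \geq 3$ of $F$ at these points
therefore satisfies $e \mid m$ and $sm \leq 6$. As $\chr k \neq 2, 3$, the pair
$(s, e)$ is $(1, 1)$, $(2, 1)$, or $(1, 5)$. The first case gives (a) and the
last gives (c).

In the second case, the divisor of $F$ over $\bar{K}$ is $3p_1 + 3p_2$, and the
line through $p_1$ and $p_2$ has an equation $G \in \Ab_2$ defined over $K$.
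This line is not a component of the conic, since $F$ has degree $3$ on such a
component. So $G^3$ and $F$ have the same divisor, and hence differ by a scalar.
\end{proof}

\subsection{The locus of cubes}
Let $\sigma \colon P \to Y$ be the $\pp^2$-bundle of one-dimensional subspaces of
$\Ab_2$, and let $\zeta = c_1(\oo_P(1))$. The geometric fibers of $\Ab$ are
reduced, so cubing makes $L = M^{-2} \otimes \oo_P(-3)$ a subbundle of
$\sigma^* V$. The total space of $L$ is proper over $V$, and the image of its
pushforward is the ideal generated by
\[\tau_j = \sigma_*\big(\zeta^j \cdot c_6(\sigma^* V/L)\big) \in \Lambda/J
\qquad (j = 0, 1, 2).\]
We have $(3\zeta + 2\gamma) \cdot c_6(\sigma^* V/L) = -\sigma^* c_7(V)$ and
$\sigma_*(1) = \sigma_*(\zeta) = 0$. Therefore
\begin{equation} \label{tau}
3\tau_1 = -2\gamma\tau_0 \qquad \text{and} \qquad 3\tau_2 = -2\gamma\tau_1.
\end{equation}

\begin{lm} \label{lm:cubes}
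We have $\tau_0 = 36\lambda_2(16\lambda_2 - 3\gamma\lambda_1)$ in $\Lambda/J$.
\end{lm}
\begin{proof}
For a monomial $\mu = x_1^i x_2^j y^l$, put $|\mu| = i\alpha_1 + j\alpha_2$.
The Chern roots of $A_n$ are the $|\mu|$ with $\deg \mu = n$. Put
$w = 1 - 2\gamma$, so that $c(L) = w - 3\zeta$. From
$\sum_j \sigma_*(\zeta^{j+2}) = 1/c(\Ab_2)$ and \eqref{res}, we get
\[\sigma_*\left(\frac{1}{c(L)}\right)
= \frac{9}{w^3} \sum_{j \geq 0} \left(\frac{3}{w}\right)^j \sigma_*(\zeta^{j+2})
= \frac{9 (w - 3\delta)}{\prod_{\deg \mu = 2} (w + 3|\mu|)}.\]
Multiplying by $c(V)$, we see that $\tau_0 = 9\Phi_4$, where
$\Phi_4 \in \Lambda$ is the part of degree $4$ of the power series
\[\Phi = \frac{\prod_{\deg \mu = 6} (w + |\mu|)}
{\prod_{\deg \mu = 4} (w + |\mu| - \delta)}
\cdot \frac{w - 3\delta}{\prod_{\deg \mu = 2} (w + 3|\mu|)}.\]
In $\Lambda = \zz[\delta, \gamma, \lambda_2]$ we have
$J = (\delta) \cap (\gamma) \cap (2, \delta^2)$. So it suffices to check that
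$\Phi_4 \equiv 4\lambda_2(16\lambda_2 - 3\gamma\lambda_1)$ modulo each of these
three ideals. We may do so in $\zz[\alpha_1, \alpha_2, \delta]$, which is free
over $\Lambda$.

\smallskip
\emph{Modulo $\delta$.} Here $-\delta = |y|$ and $\gamma = \lambda_1$. In the
product over monomials of degree $6$, the multiples of $y$ cancel against the
first denominator, and the remaining cubes cancel against the second fraction.
This leaves $x_1^5 x_2$, $x_1^4 x_2^2$, $x_1^2 x_2^4$, and $x_1 x_2^5$, so
\[\Phi_4 \equiv (3\alpha_1 - \alpha_2)(2\alpha_1)(2\alpha_2)(3\alpha_2 - \alpha_1)
= 4\lambda_2(16\lambda_2 - 3\lambda_1^2).\]

\emph{Modulo $\gamma$.} Here $-\delta = |x_1 x_2|$ and $w = 1$. Now the multiples
of $x_1 x_2$ and the remaining cubes cancel. This leaves $x_i^2 y^2$ and
$x_i^4 y$ for $i = 1, 2$, so
\[\Phi_4 \equiv (2\alpha_1)(4\alpha_1)(2\alpha_2)(4\alpha_2) = 64\lambda_2^2.\]

\emph{Modulo $(2, \delta^2)$.} Here $w = 1$. There are $4$, $9$, and $16$
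monomials of degrees $2$, $4$, and $6$. Of these, $1$, $3$, and $6$ have $i$ and
$j$ odd, so that $|\mu| \equiv \lambda_1$; the rest have $|\mu| \equiv 0$. Since
$(1 + \delta)^2 \equiv 1$ and $(1 + \lambda_1)^2 \equiv (1 + \gamma)^2$,
\[\Phi \equiv \frac{(1 + \lambda_1)^6}{(1 + \delta)^6 (1 + \gamma)^3}
\cdot \frac{1 + \delta}{1 + \lambda_1}
\equiv (1 + \lambda_1)(1 + \gamma)(1 + \delta).\]
This has degree $3$, so $\Phi_4 \equiv 0$.
\end{proof}

Let $\epsilon = 48\lambda_2^2 \in \Lb$. The relations
$\lambda_2 r_2 = \lambda_1 r_3 = \gamma r_3 = 0$, together with $2\delta\gamma = 0$, give
\begin{equation} \label{eps}
\epsilon = 24\lambda_1^2\lambda_2 = 4\gamma\lambda_1\lambda_2
\qquad \text{and} \qquad 5\epsilon = 0.
\end{equation}
So in $\Lb$, Lemma~\ref{lm:cubes} reads
$\tau_0 = 12\epsilon - 27\epsilon = 0$, and then \eqref{tau} gives
$9\tau_1 = 9\tau_2 = 0$.

\subsection{Conclusion of proof away from characteristic five \label{sec:concl}}
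In case (b) of Lemma~\ref{lm:cases}, the generic point of $W$ lifts to the total
space of $L$, so $[W] \in (\tau_0, \tau_1, \tau_2)$. Thus $[W] \in \Lb$ is killed
by $9$ as well as by $2$, and is zero. Only case (c) can contribute. We conclude
that the surjection
\[\Lb \to \chow^*(U) = \chow^*(\mm)\]
is an isomorphism if $\chr k \neq 5$, and that its kernel is killed by $5$ if
$\chr k = 5$. With Lemma~\ref{lm:delta0}, this proves Theorem~\ref{thm:main}
for $\chr k \neq 5$.

\section{The extra relation in characteristic five \label{sec:five}}

To finish the proof of Theorem~\ref{thm:main}, we show that the kernel is
$(\epsilon)$ when $\chr k = 5$.

\begin{lm} \label{lm:tors}
The ideal of elements of $\Lb$ killed by $5$ is $(\epsilon)$. Its part of degree
$4$ has order exactly $5$.
\end{lm}
\begin{proof}
This ideal contains $\epsilon$ by \eqref{eps}, and injects into $\Lb[1/6]$.
There $\lambda_2 = \lambda_1^2/2$ and $\delta^2 = -\lambda_1\delta$. So
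$\Lb[1/6]$ is the $\zz[1/6][\lambda_1]$-module on generators $1$ and $\delta$
with relations $r_3 = \delta r_3 = 0$, that is,
\[\lambda_1^2 \delta = 5\lambda_1^3 \qquad \text{and} \qquad \lambda_1^3\delta = 0.\]
It is torsion-free in degrees at most $3$. In each degree $n \geq 4$ it is cyclic
of order $5$, generated by $\lambda_1^n$, and so also by
$\lambda_1^{n-4}\epsilon = 12\lambda_1^n$.
\end{proof}

By Section~\ref{sec:concl} and Lemma~\ref{lm:tors}, it is now enough to find one
nonzero element of degree $4$ in the kernel.

\begin{lm} \label{lm:five}
If $\chr k = 5$, there is a subvariety $W \subset X \smallsetminus U$, of
codimension $4$ in $X$, whose class in $\Lb$ is nonzero.
\end{lm}
\begin{proof}
On the open substack $X' \subset X$ where $a \neq 0$, the bundle $N$ is trivial,
and $F$ is a binary sextic in $\sym^6 E \otimes (\det E)^{-2}$. This substack is
a vector bundle over $B\gl_2$, with Chow ring $\Lambda/(\delta)$.

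In characteristic $5$, the forms $x_1^5$ and $x_2^5$ span a subbundle
$E^{(5)} \subset \sym^5 E$. Multiplication then gives a subbundle
\[E^{(5)} \otimes E \otimes (\det E)^{-2} \subset \sym^6 E \otimes (\det E)^{-2}.\]
The quotient is spanned by $x_1^4 x_2^2$, $x_1^3 x_2^3$, and $x_1^2 x_2^4$, so
its Chern roots are $2\alpha_1$, $\lambda_1$, and $2\alpha_2$. Inside the
subbundle, the decomposable tensors form an integral hypersurface $W'$. Its
equation is a $2 \times 2$ determinant, with values in
$\det E^{(5)} \otimes \det E \otimes (\det E)^{-4} = (\det E)^2$. Hence
\[[W'] = 2\alpha_1 \cdot \lambda_1 \cdot 2\alpha_2 \cdot 2\lambda_1
= 8\lambda_1^2\lambda_2 \in \Lambda/(\delta).\]
Every sextic in $W'$ has a geometric root of order at least $5$, so the closure
$W$ of $W'$ lies in $X \smallsetminus U$. Finally, there is a homomorphism
\begin{equation} \label{f5}
\Lb \to \mathbb{F}_5[\lambda_1], \qquad \delta \mapsto 0, \quad
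\lambda_2 \mapsto 3\lambda_1^2,
\end{equation}
and it sends $[W]$ to $24\lambda_1^4 \neq 0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
In \cite[Section~9]{larson}, all cycles on the locus of sextics with exactly one
root of order $\geq 3$ are taken to be pushforwards along $(f, g) \mapsto f^3 g$.
This is the step that fails in characteristic $5$: the multiple root of
$(x_1^5 - t x_2^5) x_2$ is not defined over $k(t)$.
\end{rem}

\begin{rem}
The extra relation can be checked independently, by a device familiar from the
work of Ekedahl and van der Geer \cite{evdg}. In characteristic $p$, the
logarithmic de Rham bundle on $\mm$ has a Hodge filtration with quotients $E$ and
$E^\vee$, and a conjugate filtration whose quotients are their Frobenius
pullbacks. Comparing top Chern classes gives $(p^4 - 1)\lambda_2^2 = 0$. For
$p \geq 7$ this follows from the relation $240\lambda_2^2 = 0$ of \eqref{eps}.
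For $p = 5$ it does not hold in $\Lb$, by \eqref{f5}, and
$\gcd(5^4 - 1, 240) = 48$.
\end{rem}

\end{document}
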